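\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sign}{sign}

\title{\bf On the attainable length of post-model-selection confidence intervals with conditional coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals that are valid conditional on a selected model can be very long. \citet{KL21} found that the polyhedral intervals of \citet{Lee16} typically have infinite expected length. We determine when any conditionally valid confidence set can do better. For Gaussian data and a selection event described by finitely many polynomial inequalities, we give a necessary and sufficient condition in terms of the convex hull of the event. A single likelihood ratio interval has finite expected length whenever this is possible at all. For finite unions of polyhedra, we determine exactly which moments of the length can be finite, and the same interval attains all of them. For the Lasso, every set that is valid conditional on the model and the signs has infinite expected length. Conditional on the model alone, all moments of order below three can be made finite, for every design in general position and without randomization. The order three is optimal for almost all designs of full column rank, unless all regressors are selected. The gain typically requires conservative coverage.
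\end{abstract}

\section{Introduction}

Suppose that a Gaussian vector is used to select a model, and that a confidence interval for a model-dependent quantity must be valid conditional on the selection. The polyhedral method of \citet{Lee16} produces such intervals by a reduction to a univariate truncated normal distribution. \citet{KL21} analyzed their length when the Lasso selects a model $\hat m$ with sign vector $\hat s$. The interval that conditions on $\{\hat m=m,\hat s=s\}$ always has infinite expected length. The interval that conditions on $\{\hat m=m\}$ has infinite expected length under a condition on its truncation sets, which was usually met in their simulations.

These results concern two particular intervals. They leave open whether the length is caused by the method or is forced by the requirement of conditional coverage. We answer this question for the Lasso and for a large class of other selection events.

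\subsection{Overview of findings}

We observe $Y\sim N(\mu,\sigma^2I_n)$, condition on an event $\{Y\in A\}$, and want to cover $\eta'\mu$. We consider all confidence sets whose conditional coverage probability is at least $1-\alpha$ for every $\mu\in\R^n$. They may be randomized or disconnected.

Our main result, Proposition~\ref{p:mean}, applies when $A$ is described by finitely many polynomial inequalities. Consider the lines parallel to $\eta$. Expected length is infinite for every valid set if, for a non-negligible family of such lines, the sections of $A$ and of its convex hull have a finite endpoint in common. In all other cases, an explicit likelihood ratio interval $C^*$ has finite expected length. For finite unions of polyhedra, Proposition~\ref{p:rate} gives the best possible rate of divergence in the first case, including the constant.

For finite unions of polyhedra we also find an exponent $\kappa$, defined geometrically, such that
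\[
\text{some valid set has a length with finite $r$-th moment}
\quad\Longleftrightarrow\quad r<\kappa ;
\]
see Proposition~\ref{p:tail}. The interval $C^*$ attains all these moments. Either $\kappa=1$ or $\kappa\ge2$.

For the Lasso, the two conditioning events behave differently. Conditional on $\{\hat m=m,\hat s=s\}$ we have $\kappa=1$, so that no method has finite expected length. Conditional on $\{\hat m=m\}$ we always have $\kappa\ge3$, so that the length of $C^*$ has finite mean and variance. If the regressor matrix has full column rank, then $\kappa=2^{D+1}-1$ for a graph distance $D$ that can be read off from the design (Proposition~\ref{p:lasso}).

This improvement is typically unavailable with exact coverage. Let $p$ be the number of regressors. For almost every design and every model with $1\le|m|<\min\{n,p\}$, each set with exact coverage conditional on $\hat m=m$ has infinite expected length (Proposition~\ref{p:exact}). This includes the interval of \citet{Lee16}, and it turns the simulation findings of \citet{KL21} into a theorem.

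Section~\ref{s:setting} introduces the setting and the interval $C^*$. The results are stated in Section~\ref{s:results} and illustrated in Section~\ref{s:examples}. Section~\ref{s:discussion} discusses their scope. Proofs are collected in the appendix.

\subsection{Context and related results}

See \citet{Fithian17} and \citet{NPW26} for accounts of conditional inference. The known remedies for long intervals change the problem. One can randomize the selection or hold out data \citep{TT18}, and then the length is bounded \citep{KL24}. One can change the target and the conditioning event \citep{LMT18}. Or one can settle for unconditional coverage \citep{AKM24}. We keep the selection rule, the target and the conditional guarantee as in \citet{Lee16}.

The closest earlier results concern the mean of the largest of several Gaussian observations. In that problem, \citet{HT25} proved that exact conditional coverage implies infinite expected length, and they conjectured the same for conservative coverage. \citet[Proposition~1(iii)]{Qu26} confirmed this and showed that the length of every valid set exceeds $t$ with probability at least $c/t$. Their event is a single polyhedral cone, so it falls under the case $\kappa=1$ of Proposition~\ref{p:tail}. As far as we know, the general criterion, the sharp constant, the exponents above one, and the attainability of finite expected length for the Lasso are new.

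We borrow several ideas. Like the two papers just cited, we obtain lower bounds by moving the mean across the boundary of $A$ and using the identity of \citet{Ghosh61} and \citet{Pratt61}. The completeness argument in Appendix~\ref{a:exact} is that of \citet{HT25}. Integrability of the reciprocal of the second smallest slack is also used by \citet[Proposition~1(ii)]{Qu26}, in a model with additional data. The interval $C^*$ comes from applying Markov's inequality to a likelihood ratio, as in \citet{WRB20}. The symmetric sets in Lemma~\ref{l:box} and Appendix~\ref{a:mean} are versions of the regions of \citet{Macbeath52}; see also \citet{BL88}.

\section{Assumptions and confidence intervals}\label{s:setting}

Let $Y\sim N(\mu,\sigma^2I_n)$, with $\mu\in\R^n$ unknown and $\sigma^2>0$ known, and let $A\subseteq\R^n$ be non-empty and open. We write $P_\mu$, $E_\mu$ and $f_\mu$ for probability, expectation and density \emph{conditional on} $Y\in A$. We call $A$ \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities. We call it \emph{polyhedral} if it is the disjoint union of finitely many open convex polyhedra, its \emph{pieces}. Up to a null set, every finite union of polyhedra has this form.

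The target is $\eta'\mu$, normalized so that $\|\eta\|=1$. Fix $\alpha\in(0,1)$. A confidence set $C\subseteq\R$ may depend on $Y$ and on an independent random variable whose law is free of $\mu$. Membership in $C$ is assumed to be jointly measurable. The set is \emph{valid} if
\[
P_\mu(\eta'\mu\in C)\ge1-\alpha\qquad\text{for all }\mu\in\R^n,
\]
and \emph{exact} if equality holds for all $\mu$. Its length $|C|$ is its Lebesgue measure. The Ghosh--Pratt identity states that
\begin{equation}\label{e:pratt}
E_\mu|C|=\int P_\mu(t\in C)\,dt .
\end{equation}

Write $y=z+w\eta$ with $z\perp\eta$, let $Z=Y-(\eta'Y)\eta$, and set
\[
T(z)=\{w:z+w\eta\in A\},\qquad \tilde T(z)=\{w:z+w\eta\in\conv A\}.
\]
Under $P_\mu$ and given $Z=z$, the law of $\eta'Y$ is $N(\eta'\mu,\sigma^2)$ truncated to $T(z)$. The \emph{polyhedral interval} inverts the equal-tailed tests in this univariate family. It is exact.

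Our second interval does not condition on $Z$. For $y\in A$, let
\begin{gather*}
\mathcal R(y)=\{v\in\R^n:f_v(y)\ge\alpha f_0(y)\}
=\big\{v:E_0\exp\{v'(Y-y)/\sigma^2\}\le1/\alpha\big\},\\
C^*=C^*_\alpha(y)=\{\eta'v:v\in\mathcal R(y)\}.
\end{gather*}
The set $\mathcal R(y)$ is convex and contains $0$, so $C^*$ is an interval containing $0$. Since $E_\mu[f_0(Y)/f_\mu(Y)]=1$, Markov's inequality shows that $C^*$ is valid.

For the Lasso, let $X=(x_1,\dots,x_p)$ be a fixed $n\times p$ matrix with columns in general position, and let $\lambda>0$. The minimizer of $\frac12\|Y-X\beta\|^2+\lambda\|\beta\|_1$ is then unique \citep{Tib13}. Let $\hat m$ be its support and $\hat s$ the signs of its non-zero components. Fix a non-empty model $m$ that is selected with positive probability. The matrix $X_m$ of the corresponding columns has full column rank, and we put $\Omega=(X_m'X_m)^{-1}$. The target is $\gamma'\Omega X_m'\mu$ for some $\gamma\ne0$, so $\eta$ is a positive multiple of $X_m\Omega\gamma$.

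We index $\Omega$, $\gamma$ and sign vectors $s$ by the elements of $m$. Define vectors $u_1,\dots,u_p$ and the rows of a $p\times|m|$ matrix $W$ by
\begin{align*}
u_i&=X_m\Omega e_i, & W_{i\cdot}&=e_i'\Omega &&(i\in m),\\
u_j&=(I_n-X_m\Omega X_m')x_j, & W_{j\cdot}&=-x_j'X_m\Omega &&(j\notin m),
\end{align*}
and put $\xi^s_k(y)=u_k'y-\lambda(Ws)_k$. By \citet{Lee16}, the event $\{\hat m=m,\hat s=s\}$ agrees up to a null set with
\begin{equation}\label{e:lasso}
A_s=\{y:\ s_i\xi_i^s(y)>0\text{ for }i\in m,\quad|\xi^s_j(y)|<\lambda\text{ for }j\notin m\}.
\end{equation}
Hence $\{\hat m=m\}$ corresponds to the polyhedral set $\bigcup_sA_s$. Note that $A_{-s}=-A_s$. Also, $\eta'u_j=0$ for $j\notin m$, and $\eta'u_i$ is a positive multiple of $(\Omega\gamma)_i$ for $i\in m$.

\begin{remark}\label{r:hybrid}
Because it contains $0$, the interval $C^*$ is best used as a safeguard. For $0<\epsilon<\alpha$, intersect $C^*_\epsilon$ with the polyhedral interval of level $1-\alpha+\epsilon$. The result is valid, is never longer than that polyhedral interval, and inherits all moment bounds that we prove for $C^*$. This resembles the hybrid interval of \citet{AKM24}, but it retains conditional validity.
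\end{remark}

\section{Analytical results}\label{s:results}

\subsection{Mean confidence interval length}

According to \citet{KL21}, the polyhedral interval has infinite expected length when $T(z)$ is bounded on one side for a non-negligible set of $z$. For the class of all valid sets, the relevant condition is more restrictive:
\begin{equation}\tag{B}\label{B}
\begin{gathered}
\text{the set of $z\perp\eta$ for which $T(z)\ne\emptyset$ and}\\
\sup T(z)=\sup\tilde T(z)<\infty\quad\text{or}\quad\inf T(z)=\inf\tilde T(z)>-\infty\\
\text{has positive $(n-1)$-dimensional measure.}
\end{gathered}
\end{equation}
If $n=1$, a single point has measure one.

\begin{proposition}[All valid confidence sets]\label{p:mean}
Let $A$ be semialgebraic.
\begin{enumerate}
\item[(i)] If \eqref{B} holds, then $E_\mu|C|=\infty$ for every valid $C$ and every $\mu$.
\item[(ii)] If \eqref{B} fails, then there is an $r>1$ such that $E_\mu|C^*|^r<\infty$ for every $\mu$.
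\end{enumerate}
The conclusion of (i) also holds for every open convex set $A$, semialgebraic or not, that is not a union of lines parallel to $\eta$.
\end{proposition}

The role of the convex hull can be understood as follows. An observation close to the boundary of $A$ is compatible with means far beyond that boundary, provided that such means have no other part of $A$ nearby. If $A$ reappears on the other side, even on a different line, then very distant means would have produced an observation there, and they can be rejected. Conditioning on $Z$ discards this information.

\begin{corollary}[The Lasso]\label{c:lasso}
Conditional on an event $\{\hat m=m,\hat s=s\}$ of positive probability, every valid set has infinite expected length at every $\mu$. Conditional on $\{\hat m=m\}$, the interval $C^*$ has finite expected length at every $\mu$.
\end{corollary}

Indeed, $A_s$ is convex, and it contains no line parallel to $\eta$ because $\Omega\gamma\ne0$. For $A=\bigcup_sA_s$, a non-empty piece $A_s$ recedes in all directions of a cone that has interior points in $\col(X_m)$. The piece $A_{-s}$ recedes in the opposite directions. So $\conv A$ is invariant under translations by $\col(X_m)$. Every non-empty $\tilde T(z)$ then equals $\R$, and \eqref{B} fails. As there are finitely many models, reporting $C^*$ for the selected model also gives finite unconditional expected length.

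The next result shows that it is essential to allow conservative coverage.

\begin{proposition}[Exact sets for the Lasso]\label{p:exact}
Fix $m$ with $1\le|m|<\min\{n,p\}$ and fix $\gamma\ne0$. For Lebesgue-almost every $X$ under which $m$ has positive probability, every set that is exact conditional on $\{\hat m=m\}$ has infinite expected length at every $\mu$. In particular, this holds for the polyhedral interval.
\end{proposition}

\begin{remark}\label{r:corr}
\citet{KL21} raised the possibility that the polyhedral interval has finite expected length when $|m|$ is close to $0$ or to $p$. Proposition~\ref{p:exact} rules this out, in the stated range, for almost all designs. It also contradicts the statement for $|m|=1$ in their Corollary~4 (numbered as in the arXiv version). The proof of that statement lets both signs contribute a half-line to $T(z)$. However, a sign contributes nothing if the constraints for $j\notin m$ in \eqref{e:lasso} fail at $z$. Section~\ref{s:examples} gives a two-dimensional example.
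\end{remark}

Now let $A$ be polyhedral. Call a facet $F$ of a piece \emph{outer} if its outward unit normal $\nu_F$ satisfies $\eta'\nu_F\ne0$ and all of $A$ lies on one side of the hyperplane through $F$. We shall see that \eqref{B} holds exactly if there is an outer facet. Put
\[
\Gamma(\mu)=\sum_{F\text{ outer}}|\eta'\nu_F|\int_Ff_\mu\,dS,
\]
where $dS$ is surface measure and $f_\mu$ is extended to $F$ by continuity.

\begin{proposition}[Rate of divergence]\label{p:rate}
Let $A$ be polyhedral. Every valid $C$ satisfies, for every $\mu$,
\[
\liminf_{M\to\infty}\frac{E_\mu\min\{|C|,M\}}{\log M}\ \ge\ \sigma^2\log(1/\alpha)\,\Gamma(\mu).
\]
The constant is sharp: for each $\alpha'<\alpha$ there is a valid interval for which the corresponding limit superior is at most $\sigma^2\log(1/\alpha')\Gamma(\mu)$ for every $\mu$. If $A$ has only one piece, the polyhedral interval satisfies this upper bound with $\alpha'=\alpha/2$.
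\end{proposition}

By this measure, and for $\alpha=0.05$, the sign-conditional interval of \citet{Lee16} is within a factor $1.24$ of the best valid set.

\begin{remark}
Some regularity of $A$ is needed in Proposition~\ref{p:mean}(ii). Let $n=\sigma=\eta=1$ and $A=\bigcup_{k\ge1}\pm(k-\epsilon_k,k)$ with $0<\epsilon_k<1$. Then $\conv A=\R$, so \eqref{B} fails. For $t\ge1/\epsilon_k$ we have $f_t/f_0\le c_kt$ on $\{y<k\}$, where $c_k=e/\phi(k)$ and $\phi$ is the standard normal density. Choose the $\epsilon_k$ recursively, decreasing so fast that $P_t(Y>k)\le(1-\alpha)/2$ whenever $1\le\epsilon_kt\le\exp(kc_k)$. On this range, every valid $C$ has $P_0(t\in C)\ge(1-\alpha)/(2c_kt)$. By \eqref{e:pratt}, $E_0|C|\ge(1-\alpha)k/2$ for all $k$.
\end{remark}

\subsection{Quantiles and moments of confidence interval length}

For polyhedral $A$ and $y\in A$, define
\begin{gather*}
\mathcal G(y)=\{v:v'(x-y)\le1+\|x-y\|^2\text{ for all }x\in A\},\qquad
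G(y)=\sup_{v\in\mathcal G(y)}|\eta'v|,\\
\kappa=\sup\{r>0:G^r\text{ is Lebesgue integrable on every bounded subset of }A\}.
\end{gather*}
The inequality defining $\mathcal G(y)$ says that $y$ is almost a nearest point of $A$ to $y+v/2$. The number $\kappa$ depends only on $A$ and $\eta$.

\begin{proposition}[The optimal exponent]\label{p:tail}
Let $A$ be polyhedral.
\begin{enumerate}
\item[(i)] The exponent $\kappa$ is rational or infinite. If there is an outer facet, then \eqref{B} holds and $\kappa=1$. Otherwise \eqref{B} fails and $\kappa\ge2$.
\item[(ii)] If $\kappa<\infty$, then for each $\mu$ there are $c,t_0>0$ such that every valid $C$ satisfies
\[
P_\mu(|C|\ge t)\ge c\,t^{-\kappa}\qquad(t\ge t_0).
\]
\item[(iii)] $E_\mu|C^*|^r<\infty$ for every $\mu$ and every $0<r<\kappa$.
\end{enumerate}
\end{proposition}

So $C^*$ has every moment that any valid set has. For finite $\kappa$ and $q\downarrow0$, the $(1-q)$-quantile of the length of a valid set is at least of order $q^{-1/\kappa}$, and that of $|C^*|$ is $q^{-1/\kappa+o(1)}$.

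To compute $\kappa$ for the Lasso, draw an arrow $k\to l$ whenever $k\in m$, $l\ne k$ and $W_{lk}\ne0$. Let $D$ be the smallest number of arrows in a path from $\{i\in m:(\Omega\gamma)_i\ne0\}$ to the complement of $m$. Set $D=\infty$ if there is no such path.

\begin{proposition}[The exponent for the Lasso]\label{p:lasso}
Conditional on $\{\hat m=m\}$, we always have $\kappa\ge3$. If $X$ has rank $p$, then
\[
\kappa=2^{D+1}-1 .
\]
\end{proposition}

If $|m|<p\le n$, then almost every $X$ has $W_{jk}\neq0$ for all $j\notin m$ and $k\in m$. Hence $D=1$, and a finite $r$-th moment is attainable exactly for $r<3$. The best quantiles then grow like $q^{-1/3+o(1)}$, whereas \citet{KL21} found growth of order $q^{-1}$ for the polyhedral interval.

\subsection{The unknown variance case}

Suppose that $\sigma^2$ is unknown, that validity is required for all $(\mu,\sigma^2)$, and that we have an estimator $\hat\sigma^2$, independent of $Y$, with $k\hat\sigma^2/\sigma^2\sim\chi^2_k$. All lower bounds for valid sets persist, because for fixed $\sigma$ the estimator is just an independent randomization.

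For the upper bounds, follow \citet{BB94}. Let $\bar\sigma$ be the usual upper confidence bound for $\sigma$ at level $1-\alpha/2$. Take the union of the intervals $C^*_{\alpha/2}$ computed with standard deviations $\varsigma\in(0,\bar\sigma]$. This is a valid interval. All our bounds for $C^*$ are derived from Lemma~\ref{l:basic}, whose proof gives the same inequality for general $\varsigma$ with an additional factor $1+\varsigma^3$. The bounds on the length are therefore multiplied by $1+\bar\sigma^3$, which is independent of $Y$ and has all moments. Thus Propositions~\ref{p:mean}, \ref{p:tail} and~\ref{p:lasso} continue to hold. For the Lasso with $p<n$ and $\mu\in\col(X)$, this applies to the projection of $Y$ on $\col(X)$ and the usual residual variance.

\section{Examples}\label{s:examples}

Consider the Lasso with $x_1=(1,0)'$, $x_2=(1,1)'$ and $m=\{1\}$. Here $\eta=(1,0)'$ and
\[
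A=\{y_1>\lambda,\ -2\lambda<y_2<0\}\cup\{y_1<-\lambda,\ 0<y_2<2\lambda\}.
\]
Every non-empty $T(z)$ is a half-line, so the polyhedral interval has infinite expected length. But $\conv A$ is the strip $\{|y_2|<2\lambda\}$, and $\kappa=3$. To see where this value comes from, suppose that we observe $y_1>\lambda$ and test $\mu_1=-t$ for large $t$. Such a mean favors the left half of $A$, unless $-\mu_2$ is at least of order $t^2$. If it is, then $y_1$ should be within order $t^{-1}$ of $\lambda$, and $y_2$ should be within order $t^{-2}$ of $-2\lambda$. These observations occupy an area of order $t^{-3}$.

All the values $3,7,15,\dots$ occur. Take $m=\{1,\dots,d\}$ and $p=d+1\le n$. Let $\Omega$ be tridiagonal with non-zero entries next to the diagonal, let $x_p-x_d$ be non-zero and orthogonal to $\col(X_m)$, and let $\Omega\gamma=e_1$. Then $D=d$.

The bound $\kappa\ge2$ in Proposition~\ref{p:tail} is attained by $A=\{y \in \R^2:|y_2|<|y_1|<1\}$ with $\eta=(0,1)'$. There is no outer facet. On the part of $A$ where $y_1+y_2>2-1/t$, which has area of order $t^{-2}$, we have $(t,t)'\in\mathcal G(y)$. Hence $\kappa=2$.

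Finally, Proposition~\ref{p:mean} covers curved boundaries, such as those produced by quadratic selection criteria. For instance, finite expected length is impossible conditional on $\|Y\|<1$, and $C^*$ achieves it conditional on $\|Y\|>1$.

\section{Discussion}\label{s:discussion}

Infinite expected length has two distinct causes. Under \eqref{B}, it is a consequence of conditional validity itself. This is the case for the Lasso with signs, where one has to change the selection rule, the model for $\mu$, or the guarantee. If \eqref{B} fails, it can be avoided. For the Lasso without signs, it is then typically caused by insisting on exact coverage, and Remark~\ref{r:hybrid} removes it at an arbitrarily small cost in nominal level.

Our results concern the tail of the length at a fixed mean. The constants in our moment bounds depend on $\mu$ and $A$ and may be large, and we make no claim about the typical length of $C^*$. Its endpoints solve convex programs, but the constraint involves Gaussian probabilities of $A$, which are hard to evaluate in high dimensions. We have not determined the optimal exponent for events with curved boundaries. For the Lasso with $p>n$, Proposition~\ref{p:tail} characterizes $\kappa$, but our only explicit information is $\kappa\ge3$.

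\appendix

\section{Auxiliary results}

We take $\sigma=1$ throughout. This is no loss, since rescaling does not affect \eqref{B} and changes $G$ by a bounded factor. The letter $c$ denotes a positive constant whose value may change between occurrences. It may depend on $A$, $\eta$, $\alpha$ and the mean $\mu$ at which length is evaluated, but not on $C$, $y$ or $t$. The volume of a set $S$ is $|S|$. By H\"older's inequality, a finite $r$-th moment under $P_0$ implies finite moments of all smaller orders under every $P_\mu$.

We use the following facts about semialgebraic sets and functions; see \citet[Chapter~2]{BCR98} and \citet[Sections~4 and~5]{vdDM96}.
\begin{enumerate}
\item[(S1)] Sets and functions defined from semialgebraic ones by first-order formulas, including suprema and convex hulls, are semialgebraic. From a semialgebraic family of non-empty sets one can select points semialgebraically. The number of components in such a family is bounded. A semialgebraic function on a set of positive measure is continuous on some ball in that set.
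\item[(S2)] As $t\to\infty$, a semialgebraic function of $t$ is eventually zero or is asymptotic to $at^q$ with $a\ne0$ and $q$ rational. Within a semialgebraic family, only finitely many $q$ occur.
\item[(S3)] If $g$ is positive, finite and semialgebraic, then $g^\theta$ is integrable over its domain with respect to Gaussian measure for some $\theta>0$.
\end{enumerate}
For (S3), recall that $g$ satisfies a polynomial identity $\sum_{j\le k}p_jg^j=0$ with $p_k\not\equiv0$. Hence $g\le1+\sum_{j<k}|p_j/p_k|$ almost everywhere. A small negative power of $|p_k|$ is Gaussian integrable by \citet{CW01}.

\begin{lemma}\label{l:test}
Let $v\in\R^n$, $a\in\R$, $h>0$ and $L\ge1$. Suppose that $h\le E_\mu e^{\theta(v'Y-a)}\le he^L$ for $1\le\theta\le4$. Then every valid $C$ satisfies
\[
P_\mu\Big(|C|\ge\frac{(1-\alpha)^3|\eta'v|}{16L}\Big)\ge\frac{(1-\alpha)^2}{16}\,he^{-L}.
\]
\end{lemma}

\begin{proof}
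Put $g(\theta)=\log E_\mu e^{\theta(v'Y-a)}$ and $Q_\theta=P_{\mu+\theta v}$. The density of $Q_\theta$ with respect to $P_\mu$ is $e^{\theta(v'y-a)-g(\theta)}$. By convexity, $|g'|\le L$ on $[2,3]$. For $\theta$ in $I=[2,2+(1-\alpha)^2/(4L)]$, the Kullback--Leibler divergence of $Q_\theta$ from $Q_2$ is
\[
(\theta-2)g'(\theta)-g(\theta)+g(2)\le(1-\alpha)^2/2 .
\]
Pinsker's inequality and validity give $Q_2(\eta'(\mu+\theta v)\in C)\ge(1-\alpha)/2$ for $\theta\in I$. Let $B$ be the event that $C$ covers $\eta'(\mu+\theta v)$ for at least a fraction $(1-\alpha)/4$ of the $\theta\in I$. Averaging over $I$ shows that $Q_2(B)\ge(1-\alpha)/4$. On $B$, the length is as large as claimed. Finally, the Cauchy--Schwarz inequality gives $Q_2(B)^2\le P_\mu(B)e^{g(4)-2g(2)}\le P_\mu(B)e^L/h$.
\end{proof}

For $x\in A$, put
\[
\delta(x)=\min\{1,\operatorname{dist}(x,A^c)\},\qquad\ell(x)=1+\|x\|^2+\log(1/\delta(x)).
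\]
If $A$ is semialgebraic, then $\ell(Y)$ has all moments by (S3).

\begin{lemma}\label{l:basic}
If $x,y\in A$ and $v\in\mathcal R(y)$, then $v'(x-y)\le c\,\ell(x)$.
\end{lemma}

\begin{proof}
In the definition of $\mathcal R(y)$, restrict the expectation to the half of the ball with center $x$ and radius $\delta(x)$ on which $v'(Y-x)\ge0$. This gives
\[
1/\alpha\ge c\,e^{v'(x-y)}\delta(x)^ne^{-(\|x\|+1)^2/2}.\qedhere
\]
\end{proof}

In the rest of this section, $A$ is polyhedral.

\begin{lemma}\label{l:G}
We have $|C^*(y)|\le c\,\ell(y)^2G(y)$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal R(y)$ be non-zero. Lemma~\ref{l:basic} at the point $y+\delta(y)v/(2\|v\|)$ gives $\delta(y)\|v\|\le c\,\ell(y)$. Fix a reference point in each piece. For $x\in A$, let $x_0$ be the reference point of its piece and put $\tilde x=x+\delta(y)(x_0-x)$. Convexity of the piece gives $\delta(\tilde x)\ge\delta(y)\delta(x_0)$, so $\ell(\tilde x)\le c(\ell(y)+\|x\|^2)$. Therefore
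\[
v'(x-y)=v'(\tilde x-y)+\delta(y)v'(x-x_0)\le c\,\ell(y)(1+\|x\|^2)\le c\,\ell(y)^2(1+\|x-y\|^2).
\]
Thus $v/(c\,\ell(y)^2)\in\mathcal G(y)$.
\end{proof}

\begin{lemma}\label{l:dual}
Let $y$ lie in a polyhedron $\{x:a_j'x<b_j\text{ for all }j\}\subseteq A$. Every $v\in\mathcal G(y)$ can be written as $v=v_0+\sum_j\tau_ja_j$ with $\|v_0\|\le2$ and $0\le\tau_j\le1/(b_j-a_j'y)$.
\end{lemma}

\begin{proof}
Let $x$ maximize $v'(x-y)-\|x-y\|^2$ over the closure of the polyhedron. The Kuhn--Tucker conditions give $v=2(x-y)+\sum_j\tau_ja_j$ with $\tau_j\ge0$ and $\tau_j(b_j-a_j'x)=0$. The maximum thus equals $\|x-y\|^2+\sum_j\tau_j(b_j-a_j'y)$. It is at most $1$ because $v\in\mathcal G(y)$.
\end{proof}

Describe the piece containing $y$ by one inequality $a_j'x<b_j$ for each facet, with $\|a_j\|=1$. Put $\delta_j(y)=\min\{1,b_j-a_j'y\}$. The smallest of these numbers is $\delta(y)$. Let $\delta_{(2)}(y)$ be the second smallest, or $1$ if there are fewer than two facets.

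\begin{lemma}\label{l:second}
We have $P_\mu(\delta_{(2)}(Y)\le\epsilon)\le c\epsilon^2$ for all $\epsilon>0$. If $\delta_j(y)$ is minimal for a facet $j$ that is not outer, then $G(y)\le c(1+\|y\|^2)/\delta_{(2)}(y)$.
\end{lemma}

\begin{proof}
The normals of two facets of a piece are linearly independent or opposite. In the latter case, the two slacks have a fixed positive sum. This proves the first claim.

For $v\in\mathcal G(y)$, Lemma~\ref{l:dual} gives $v=\tau_ja_j+v_1$ with $\tau_j\ge0$ and $\|v_1\|\le c/\delta_{(2)}(y)$. If $\eta'a_j=0$, we are done. Otherwise there is a fixed $x\in A$ with $a_j'x>b_j$, and
\[
\tau_j(a_j'x-b_j)\le\tau_ja_j'(x-y)\le1+\|x-y\|^2+\|v_1\|\,\|x-y\|.\qedhere
\]
\end{proof}

Let $V(y)$ be the minimum of $\prod_{j\in I}\delta_j(y)$ over all sets $I$ of facets, of the piece containing $y$, whose normals are linearly independent. The empty set is allowed.

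\begin{lemma}\label{l:box}
We have $E_\mu V(Y)^{-\theta}<\infty$ for $0<\theta<1$. Moreover, $A$ contains a set of volume at least $cV(y)$ that is symmetric about $y$ and lies within distance $1$ of $y$.
\end{lemma}

\begin{proof}
On each piece, $V^{-\theta}\le\sum_I\prod_{j\in I}\delta_j^{-\theta}$. Each summand is integrable because $(a_j'Y)_{j\in I}$ has a bounded, rapidly decreasing density.

For the second claim, order the facets by increasing $\delta_j(y)$. Let $I$ consist of those whose normal is not spanned by the preceding normals. Let $\Pi$ be the projection on the orthogonal complement of all the normals, and consider
\[
\{x:|a_j'(x-y)|\le\epsilon\delta_j(y)\text{ for }j\in I,\ \|\Pi(x-y)\|\le\epsilon\}.
\]
Each $a_k$ is a linear combination of normals $a_j$ with $j\in I$ and $\delta_j(y)\le\delta_k(y)$. Only finitely many coefficients can occur. So $|a_k'(x-y)|\le c\epsilon\delta_k(y)$ on this set, and a small fixed $\epsilon$ gives all the stated properties.
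\end{proof}

\section{Proof of Proposition~\ref{p:mean}}\label{a:mean}

\begin{proof}[Proof of (i)]
Identify $y$ with $(z,w)\in\R^d\times\R$, where $d=n-1$. By symmetry, assume that the first alternative in \eqref{B} holds on a set of positive measure. Let $b(z)=\sup\tilde T(z)$, with $\sup\emptyset=-\infty$. This function is concave. It is finite at some point of the open convex projection of $\conv A$, and hence on all of it. By (S1), there are $z_0$ and $\rho,\epsilon>0$ such that $b$ is bounded on $\{\|z-z_0\|\le2\rho\}$ and
\begin{equation}\label{e:patch}
\{(z,w):\|z-z_0\|\le2\rho,\ b(z)-\epsilon<w<b(z)\}\subseteq A .
\end{equation}
If $A$ is convex and not a union of lines parallel to $\eta$, we may likewise assume that $b<\infty$. Then \eqref{e:patch} holds over any small cylinder contained in $A$. No other property of $A$ is used below.

Let $O$ be the set of points within distance $\rho$ of $z_0$ at which $b$ is differentiable. It has positive measure. For $t\ge1/\epsilon$ and $u\in O$, let $Q_u$ be the conditional law under the mean $\mu+t(-\nabla b(u),1)$. Its target is $\eta'\mu+t$. Define
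\begin{gather*}
\beta_u(z)=b(u)+\nabla b(u)'(z-u)-b(z)\ge0,\qquad h_u(z)=t\beta_u(z)+\|z-u\|/\rho,\\
S_u(R)=\{z:h_u(z)\le R\},\qquad s_u=|S_u(1)|>0.
\end{gather*}
Since $h_u$ is convex and $h_u(u)=0$, we have $|S_u(R)|\le R^ds_u$ for $R\ge1$.

The density of $Q_u$ with respect to $P_\mu$ is proportional to $\exp\{-t\beta_u(z)-t(b(z)-w)\}\le1$. Integrating over $z\in S_u(1)$ and $b(z)-1/t<w<b(z)$, and using \eqref{e:patch}, we see that the normalizing constant is at least $cs_u/t$. Hence
\begin{equation}\label{e:lr}
dQ_u/dP_\mu\le ct/s_u .
\end{equation}
Also, $f_\mu(z,w)\le ce^{-\|z-u\|/\rho}$. Integrating out $w$, we find that the density of $Z$ under $Q_u$ is at most $ce^{-h_u(z)}/s_u$. For $R\ge1$ and $\theta\in(0,1)$, put $K_u=u+(S_u(R)-u)/(1+\theta)$. Then
\[
Q_u(Z\notin K_u)\le c\int_R^\infty x^de^{-x}\,dx+c\,d\,\theta R^d .
\]
Fix $R$ and then $\theta$, independently of $t$ and $u$, so that this is at most $(1-\alpha)/2$.

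We next bound the overlap of the sets $K_u$. For $z$ with $b(z)>-\infty$, let
\[
N_z=\big\{x:t\,[2b(z)-b(z+x)-b(z-x)]+\|x\|/\rho\le3R\big\}.
\]
For every $u$, the expression in square brackets equals $\beta_u(z+x)+\beta_u(z-x)-2\beta_u(z)$. Suppose that $z\in K_u$. Then $z$ and $z\pm\theta(z-u)$ lie in $S_u(R)$, so $\theta(z-u)\in N_z$. Moreover, every $x\in N_z$ satisfies $h_u(z+x)\le3R+2h_u(z)\le5R$, so $|N_z|\le(5R)^ds_u$. Thus the $u$ with $z\in K_u$ form a set of volume at most $\theta^{-d}|N_z|$, on which $s_u\ge(5R)^{-d}|N_z|$. It follows that
\begin{equation}\label{e:overlap}
\int_O\frac{1\{z\in K_u\}}{s_u}\,du\le(5R/\theta)^d .
\end{equation}

Let $C$ be valid and let $B_t=\{\eta'\mu+t\in C\}$. By \eqref{e:lr} and \eqref{e:overlap},
\[
\frac{1-\alpha}2\,|O|\le\int_OQ_u(B_t,\ Z\in K_u)\,du\le c\,t\,P_\mu(B_t).
\]
Now \eqref{e:pratt} gives $E_\mu|C|=\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
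It suffices to bound $U(y)=\sup C^*(y)\ge0$, as the lower endpoint is symmetric. For $y=z+w\eta\in A$, let $\Delta(y)$ be the distance from $w$ to the right endpoint of its component in $T(z)$, truncated at $1$. Lemma~\ref{l:basic} at $x=y+\Delta(y)\eta/2$ gives
\[
U(y)\le c\,\ell^+(y)/\Delta(y),\qquad\text{where }\ell^+(y)=\ell(y+\Delta(y)\eta/2).
\]
By (S1) and (S3), $\ell^+(Y)$ has all moments.

For $0<\epsilon\le1$, let $A^\epsilon=\{x\in A:\delta(x)>\epsilon,\ \|x\|<1/\epsilon\}$. By Lemma~\ref{l:basic} and linearity in $x$,
\begin{equation}\label{e:hull}
v'(x-y)\le c\,\epsilon^{-2}\qquad\text{for }x\in\conv A^\epsilon\text{ and }v\in\mathcal R(y).
\end{equation}
The open sets $\conv A^\epsilon$ increase to $\conv A$ as $\epsilon\downarrow0$. Since \eqref{B} fails, for almost every $z$ all finite endpoints of components of $T(z)$ lie in $\tilde T(z)$. By (S1), there is a semialgebraic $\epsilon(z)\in(0,1]$, defined almost everywhere, such that $z+(b+\epsilon(z))\eta\in\conv A^{\epsilon(z)}$ for each finite right endpoint $b$. If $\Delta(y)<1$, then \eqref{e:hull} at this point, with $b=w+\Delta(y)$, gives $U(y)\le c\,\epsilon(z)^{-3}$. In all cases,
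\[
U(y)\le c\,\ell^+(y)\min\{\Delta(y)^{-1},\epsilon(z)^{-3}\}\le c\,\ell^+(y)\,\Delta(y)^{-(1-\theta)}\epsilon(z)^{-3\theta}
\]
for every $\theta\in(0,1)$.

Put $r=1+\theta$, so that $r(1-\theta)<1$. The number of components of $T(z)$ is bounded, so $\int_{T(z)}\Delta^{-r(1-\theta)}\phi(w)\,dw$ is bounded in $z$. For small $\theta$, the function $\epsilon(z)^{-3r\theta}$ is Gaussian integrable by (S3). Fubini's theorem and H\"older's inequality now show that $U(Y)$ has all moments of order below $r$, under every $P_\mu$.
\end{proof}

\section{Proof of Proposition~\ref{p:exact}}\label{a:exact}

Let $A=\bigcup_sA_s$. We first show that every exact $C$ has infinite expected length if
\begin{equation}\label{e:onesided}
\text{$T(z)$ is non-empty and bounded on a side, for a set of $z$ of positive measure.}
\end{equation}
For fixed $t$, the statistic $Z$ is complete and sufficient in the family $\{P_\mu:\eta'\mu=t\}$. So an exact set covers $t$ with probability $1-\alpha$ given $Z=z$, for almost every $z$. By Fubini's theorem, for almost every $z$ this holds for almost every $t$. Suppose that $\sup T(z)<\infty$; the other case is symmetric. As $T(z)$ is a finite union of intervals, the likelihood ratio of $N(t,1)$ to $N(\eta'\mu,1)$, both truncated to $T(z)$, is at most a constant times $t$ for large $t$. Hence $P_\mu(t\in C\mid Z=z)$ is at least a constant times $1/t$ for almost all large $t$. The constants depend on $z$. It follows that $E_\mu[\,|C|\mid Z=z]=\infty$ on a set of $z$ of positive probability.

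It remains to verify \eqref{e:onesided}. For almost every $X_m$, the vector $\Omega\gamma$ has no zero component. Let $s=\sign(\Omega\gamma)$ and
\[
Q=\{y:|\xi_j^s(y)|<\lambda\text{ for all }j\notin m\}.
\]
This set is open, convex and invariant under translations by $\col(X_m)$. For large $w$, the point $y+w\eta$ satisfies the constraints for $i\in m$ in \eqref{e:lasso} for the sign vector $s$ and for no other. Thus the truncation set of the line through $y$ is unbounded above exactly if $y\in Q$. Similarly, it is unbounded below exactly if $y\in-Q$.

If $Q$ is empty, then \eqref{e:onesided} holds. If $Q\ne-Q$, then $Q\setminus(-Q)$ has interior points. By translation invariance, so does its intersection with $A_s$, and again \eqref{e:onesided} holds.

The remaining case, $Q=-Q\ne\emptyset$, occurs only for a null set of designs. Indeed, given $X_m$ and $j\notin m$, the map $x_j\mapsto(u_j,(Ws)_j)$ is linear and onto $\col(X_m)^\perp\times\R$. The first factor has positive dimension because $|m|<n$. So for almost every $X$, all $u_j$ are non-zero, and the $2(p-|m|)\ge2$ numbers $\lambda(1\pm(Ws)_j)/\|u_j\|$ are distinct. If $Q=-Q\ne\emptyset$, then $0\in Q$, and these numbers are the distances from $0$ to the hyperplanes defining $Q$. Exactly one boundary point of $Q$ is then nearest to $0$, which contradicts $Q=-Q$.\qed

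\section{Proof of Proposition~\ref{p:rate}}

\begin{proof}[Proof of the lower bound]
Let $H=\{y:\nu'y=b\}$ be a hyperplane that contains an outer facet with outward normal $\nu$ and $\eta'\nu>0$. Under $P_\mu$, the slack $\xi=b-\nu'Y>0$ has a bounded density. By dominated convergence, this density converges at $0+$ to $p_H=\sum_{F\subseteq H}\int_Ff_\mu\,dS>0$.

For $t>0$, put $\tau=t/\eta'\nu$ and $Q=P_{\mu+\tau\nu}$. The target under $Q$ is $\eta'\mu+t$. The density of $Q$ with respect to $P_\mu$ is $e^{-\tau\xi}/E_\mu e^{-\tau\xi}$, and $E_\mu e^{-\tau\xi}\sim p_H/\tau$. So the law of $\tau\xi$ under $Q$ converges to the standard exponential law as $t\to\infty$.

Let $N_H$ be the event that $H$ is strictly nearest to $Y$ among all hyperplanes of this kind. Their normals are pairwise linearly independent. For fixed $R$, two slacks are therefore both below $R/\tau$ with $P_\mu$-probability $O(t^{-2})$, and hence with $Q$-probability $O(t^{-1})$. It follows that $Q(N_H)\to1$.

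With $B_t=\{\eta'\mu+t\in C\}$, we obtain $Q(B_t\cap N_H)\ge1-\alpha-o(1)$. For $0<R<\log(1/\alpha)$, this eventually exceeds $Q(\tau\xi\le R)$. The Neyman--Pearson lemma then gives
\[
P_\mu(B_t\cap N_H)\ge P_\mu(\tau\xi\le R)\sim R\,p_H\,\eta'\nu/t .
\]
Sum over the disjoint events $N_H$, and treat negative $t$ in the same way, using the facets with $\eta'\nu<0$. This yields
\[
\liminf_{t\to\infty}\ t\,\{P_\mu(B_t)+P_\mu(B_{-t})\}\ge\log(1/\alpha)\Gamma(\mu).
\]
The claim follows because $E_\mu\min\{|C|,M\}\ge\int_{-M/2}^{M/2}P_\mu(B_t)\,dt$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
For $y=z+w\eta$, let $(a,b)$ be the section of the piece containing $y$. Let $F_\theta$ be the distribution function of $N(\theta,1)$ truncated to $(a,b)$. It is decreasing in $\theta$. Define $L$ and $U$ by $F_L(w)=1-\alpha'$ and $F_U(w)=\alpha'$. Given the piece and $Z$, the interval $[\min\{L,0\},\max\{U,0\}]$ has coverage probability at least $1-\alpha'$; this is the construction of \citet{Pratt61}. Its intersection $C$ with $C^*_{\alpha-\alpha'}$ is a valid interval containing $0$.

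Put $\Delta=\min\{1,b-w\}$, and let $\Phi$ be the standard normal distribution function. Since $(\log\Phi)'(x)\ge-x$, we have
\[
F_\theta(w)\le\frac{\Phi(w-\theta)}{\Phi(w+\Delta-\theta)}\le\exp\{-\Delta(\theta-w-1)\},
\]
and hence
\begin{equation}\label{e:U}
U\le w+1+\log(1/\alpha')/\Delta .
\end{equation}
If $\Delta<1$, then $\Delta=(b_j-a_j'y)/\eta'a_j$ for a facet $j$ with $\eta'a_j>0$. Suppose that this facet is not outer. If $\delta_j(y)$ is not minimal, then $\Delta\ge\delta_{(2)}(y)$. If it is minimal, then Lemmas~\ref{l:G} and~\ref{l:second} give $|C^*_{\alpha-\alpha'}|\le c\,\ell^3/\delta_{(2)}$. Treating the lower endpoint in the same way, we obtain on each piece
\[
|C|\le\log(1/\alpha')\sum_{j\text{ outer}}\frac{|\eta'a_j|}{b_j-a_j'y}+\frac{c\,\ell(y)^3}{\delta_{(2)}(y)} .
\]
The last term is integrable by Lemma~\ref{l:second}. On the piece, the slack of a facet $F$ has a bounded sub-probability density with limit $\int_Ff_\mu\,dS$ at $0+$. So the corresponding summand, truncated at $M$, has expectation asymptotic to $\log(1/\alpha')|\eta'\nu_F|\int_Ff_\mu\,dS\cdot\log M$. Since truncation is subadditive, the claim follows.

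If $A$ has one piece, then every facet with $\eta'a_j\ne0$ is outer. The polyhedral interval is $[L,U]$ with $\alpha'=\alpha/2$, and \eqref{e:U} and its mirror image give the bound directly.
\end{proof}

\section{Proof of Proposition~\ref{p:tail}}

Consider the semialgebraic function
\[
\Psi(R,t)=\sup\{V(y):y\in A,\ \|y\|\le R,\ G(y)>t\},\qquad\sup\emptyset=0 .
\]
Lemma~\ref{l:dual} gives $G\le c/\delta\le c/V$, so $\Psi(R,t)\le c/t$. By (S2), for each $R$ the function $\Psi(R,\cdot)$ is either asymptotic to a positive multiple of $t^{-\kappa_R}$, or eventually zero, in which case we put $\kappa_R=\infty$. Only finitely many values $\kappa_R$ occur. Their minimum $\kappa_0$ is at least $1$, and it is rational or infinite. We shall see that $\kappa=\kappa_0$.

\begin{proof}[Proof of (iii) and of $\kappa\ge\kappa_0$]
Let $0<q\le\kappa_0$ be rational. The function $R\mapsto\sup_{t>0}t^q\Psi(R,t)$ is finite, non-decreasing and semialgebraic. By (S2), it is at most $c(1+R)^k$ for some $k$. Thus
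\[
G(y)^q\,V(y)\le c(1+\|y\|)^k\qquad(y\in A).
\]
By Lemmas~\ref{l:G} and~\ref{l:box} and H\"older's inequality, both $G(Y)$ and $|C^*|$ have all moments of order below $q$. So they have all moments of order below $\kappa_0$, and $\kappa\ge\kappa_0$.
\end{proof}

\begin{proof}[Proof of (ii) and of $\kappa\le\kappa_0$]
Let $\kappa_0=\kappa_R<\infty$. By (S1), there are semialgebraic functions $y_t\in A$ and $v_t\in\mathcal G(y_t)$, defined for large $t$, with
\[
\|y_t\|\le R,\qquad|\eta'v_t|>t,\qquad V(y_t)\ge ct^{-\kappa_0}.
\]
Take the symmetric set around $y_t$ from Lemma~\ref{l:box}, and let $N_t$ be its part where $v_t'(y-y_t)\ge0$. Then $|N_t|\ge ct^{-\kappa_0}$. For $y\in N_t$ and $x\in A$,
\[
v_t'(x-y)\le1+\|x-y_t\|^2\le3(1+\|x-y\|^2),
\]
so $G>t/3$ on $N_t$. Hence no power $G^r$ with $r\ge\kappa_0$ is integrable over $A\cap\{\|y\|\le R+1\}$. This proves that $\kappa=\kappa_0$.

To apply Lemma~\ref{l:test}, introduce the convex function
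\[
\psi_t(x)=1+2\|x-y_t\|^2-v_t'(x-y_t).
\]
It is at least $\|x-y_t\|^2$ on $A$ and at most $3$ on $N_t$. Because $y_t$ is bounded, we have for $1\le\theta\le4$ and $x\in A$ that
\begin{equation}\label{e:sandwich}
c^{-1}e^{-2\psi_t(x)}\le e^{\theta v_t'(x-y_t)/32}f_\mu(x)\le c\,e^{-\psi_t(x)/32}.
\end{equation}
Put $h_t=\int_Ae^{-2\psi_t}\ge e^{-6}|N_t|\ge ct^{-\kappa}$. We claim that $\int_Ae^{-\psi_t/32}\le ch_t$ for large $t$.

Fix a piece $S$. Let $\Lambda(t)\ge0$ be the minimum of $\psi_t$ over the closure of $S$, attained at $x_t$. By (S2), $\Lambda(t)$ is either bounded or grows like a positive power of $t$. In the first case, the map $x\mapsto x_t+(x-x_t)/64$ sends $S$ into itself. By convexity, the value of $2\psi_t$ at the image of $x$ is at most $2\Lambda(t)+\psi_t(x)/32$. Therefore
\[
\int_Se^{-\psi_t/32}\le64^ne^{2\Lambda(t)}\int_Se^{-2\psi_t}\le ch_t .
\]
In the second case,
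\[
\int_Se^{-\psi_t/32}\le e^{-\Lambda(t)/64}\int e^{-\|x-y_t\|^2/64}\,dx=o(t^{-\kappa}).
\]
This proves the claim.

By \eqref{e:sandwich}, Lemma~\ref{l:test} now applies with $v=v_t/32$, $a=v'y_t$, $h=h_t/c$ and a constant $L$. It gives $P_\mu(|C|\ge ct)\ge ct^{-\kappa}$ for all large $t$, which is (ii).
\end{proof}

\begin{proof}[Proof of (i)]
We already know that $\kappa=\kappa_0\ge1$ is rational or infinite. The relative interior of an outer facet projects onto an open set of $z$. For these $z$, the point on the facet is a common endpoint of $T(z)$ and $\tilde T(z)$. So \eqref{B} holds, and Proposition~\ref{p:mean}(i) together with (iii) gives $\kappa\le1$. If there is no outer facet, then Lemma~\ref{l:second} gives $\kappa\ge2$. In that case $C^*$ has finite expected length, so \eqref{B} fails.
\end{proof}

\section{Proof of Proposition~\ref{p:lasso}}

By the definition of $\kappa$, it suffices to estimate the volume of $\{G>t\}$ within bounded sets. Constants may now depend on a bound for $\|y\|$. For $y\in A_s$, put $d_i=s_i\xi_i^s(y)$ for $i\in m$ and $d_j=\lambda-|\xi_j^s(y)|$ for $j\notin m$. By Lemma~\ref{l:dual}, each $v\in\mathcal G(y)$ has the form
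\begin{equation}\label{e:dec}
v=v_0-\sum_{i\in m}\tau_is_iu_i+\sum_{j\notin m}\tau_ju_j,\qquad\|v_0\|\le2,\quad\tau_i\ge0\ (i\in m),\quad|\tau_k|\le1/d_k .
\end{equation}
We may take $\tau_j=0$ if $u_j=0$. The last sum does not contribute to $\eta'v$.

\begin{proof}[Proof of $\kappa\ge3$]
Put $\tau=\sum_{i\in m}\tau_i$ and $\bar\tau=\sum_{j\notin m}|\tau_j|$. We have $u_i'X_ms=s_i$ for $i\in m$ and $u_j'X_ms=0$ for $j\notin m$. So $x=-y-\theta X_ms$ lies in $A_{-s}$ for every $\theta\ge0$, and
\[
v'(x-y)=\theta\tau-\theta v_0'X_ms-2v'y .
\]
Since $v\in\mathcal G(y)$, we obtain $\theta\tau\le c(1+\theta^2+\tau+\bar\tau)$. Choosing $\theta=\tau/(2c)$ gives $\tau^2\le c(1+\bar\tau)$.

Suppose that $|\eta'v|>t$ with $t$ large. Then $\tau\ge ct$, and hence $\bar\tau\ge ct^2$. By \eqref{e:dec}, $d_i\le c/t$ for some $i\in m$, and $d_j\le c/t^2$ for some $j\notin m$ with $u_j\ne0$. As $u_i\perp u_j$, such points $y$ occupy a volume of at most $ct^{-3}$.
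\end{proof}

From now on, $X$ has rank $p$. Then $u_1,\dots,u_p$ are linearly independent, and every $A_s$ is non-empty.

\begin{proof}[Proof of $\kappa\ge2^{D+1}-1$]
Fix $k\in m$, and let $\tilde s$ be $s$ with its $k$-th sign reversed. For $\theta>0$, choose $x$ with $x-y\in\col(X)$ and
\[
u_l'(x-y)=-2\lambda s_kW_{lk}\quad(l\ne k),\qquad u_k'(x-y)=-s_k(2\lambda W_{kk}+d_k+\theta).
\]
Then $\xi_l^{\tilde s}(x)=\xi^s_l(y)$ for $l\ne k$, and $\tilde s_k\xi_k^{\tilde s}(x)=\theta$. So $x\in A_{\tilde s}$, and $\|x-y\|\le c(1+\theta)$. Using \eqref{e:dec}, $W_{kk}>0$ and $v\in\mathcal G(y)$, we get $\theta\tau_k\le c(1+\theta^2+\sum_{l:k\to l}|\tau_l|)$. Optimizing over $\theta$ gives
\begin{equation}\label{e:chain}
\tau_k^2\le c\Big(1+\sum_{l:\,k\to l}|\tau_l|\Big)\qquad(k\in m).
\end{equation}

Suppose that $|\eta'v|>t$ with $t$ large. Then $\tau_{k_0}\ge ct$ for some $k_0\in m$ with $(\Omega\gamma)_{k_0}\ne0$. By \eqref{e:chain}, there is a path $k_0\to k_1\to\cdots$ with $|\tau_{k_{i+1}}|\ge c\tau_{k_i}^2>\tau_{k_i}$, which continues as long as it stays in $m$. Its vertices are distinct, so it must leave $m$. If $D=\infty$, this is impossible, and $G$ is bounded on bounded sets. Otherwise the path has at least $D$ arrows, and $d_{k_i}\le ct^{-2^i}$ for $i=0,\dots,D$. By linear independence, such points $y$ occupy a volume of at most $ct^{-(2^{D+1}-1)}$.
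\end{proof}

\begin{proof}[Proof of $\kappa\le2^{D+1}-1$]
Let $D<\infty$, and let $k_0\to\dots\to k_D$ be a shortest path in the definition of $D$. By minimality, $W_{k_jk_i}=0$ for $j\ge i+2$, and $\eta'u_{k_i}=0$ for $i\ge1$. Define signs by $\epsilon_D=1$ and $\epsilon_i=-\epsilon_{i+1}\sign W_{k_{i+1}k_i}$. For $t\ge1$ and a constant $N\ge1$ to be chosen, put
\[
\tau_0=t,\qquad\tau_{i+1}=N\tau_i^2,\qquad v=-\sum_{i=0}^D\epsilon_i\tau_iu_{k_i}.
\]
Then $|\eta'v|=t|\eta'u_{k_0}|$ with $\eta'u_{k_0}\ne0$. Let $\zeta_i^s=\epsilon_i\xi^s_{k_i}$ for $i<D$, and let $\zeta_D^s=\xi^s_{k_D}+\lambda$. For every $s$,
\[
v'x=\omega(s)-\sum_{i=0}^D\tau_i\zeta_i^s(x),\qquad\text{where }\ \omega(s)=\lambda\tau_D-\lambda\sum_{i=0}^D\epsilon_i\tau_i(Ws)_{k_i}.
\]
On $A_s$ we have $\zeta^s_D>0$, and we have $\zeta_i^s>0$ whenever $s_{k_i}=\epsilon_i$. Call $s$ \emph{aligned} if $s_{k_i}=\epsilon_i$ for all $i<D$. Let $s^*$ maximize $\omega$ among the aligned vectors. We claim that, if $N$ is large enough, then
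\begin{equation}\label{e:claim}
v'x\le\omega(s^*)+(1+\|x\|)^2\qquad\text{for all }x\in A\text{ and }t\ge1.
\end{equation}

Let $x\in A_s$. If $s$ is aligned, then $v'x\le\omega(s)\le\omega(s^*)$. Otherwise, let $i<D$ be the largest index with $s_{k_i}\ne\epsilon_i$, and let $\tilde s$ arise from $s$ by correcting all such signs. In $\omega(\tilde s)-\omega(s)$, the terms with index at least $i+2$ vanish. The term with index $i+1$ equals $2\lambda|W_{k_{i+1}k_i}|\tau_{i+1}$. The remaining terms are bounded in absolute value by $c\tau_i$. Also, $-\sum_l\tau_l\zeta^s_l(x)\le c\tau_i(1+\|x\|)$. Hence
\[
v'x\le\omega(s^*)-2\lambda|W_{k_{i+1}k_i}|\,N\tau_i^2+c\tau_i(1+\|x\|),
\]
where $c$ does not depend on $N$. This proves \eqref{e:claim}.

Fix such an $N$. Within a sufficiently large fixed ball, consider the points $y\in A_{s^*}$ with $\zeta_i^{s^*}(y)<1/\tau_i$ for $i=0,\dots,D$. By linear independence, they occupy a volume of at least $c\prod_i\tau_i^{-1}\ge ct^{-(2^{D+1}-1)}$. Each of them satisfies $v'y\ge\omega(s^*)-D-1$. By \eqref{e:claim}, $v'(x-y)\le c(1+\|x-y\|^2)$ for all $x\in A$. So $G(y)\ge ct$ at these points, and $\kappa\le2^{D+1}-1$.
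\end{proof}

\end{document}
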